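\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title{A Short Proof of Explicit Estimates for the Distribution of Rough Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi(x,y)$ count the integers in $[1,x]$ all of whose prime factors exceed $y$. In 1950 de Bruijn approximated $\Phi(x,y)$ in terms of Buchstab's function, with an error governed by that of the Prime Number Theorem. Fan made this approximation numerically explicit, both unconditionally and under the Riemann Hypothesis. We give a short proof of Fan's theorem, in the same ranges and with slightly smaller constants. The iteration of Buchstab's identity is replaced by a single application of an identity of Chebyshev--Hildebrand type. Given standard estimates for primes, the numerical work can be done on a pocket calculator.
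\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
Given real numbers $x\ge1$ and $y\ge2$, call a positive integer \emph{$y$-rough} if no prime $p\le y$ divides it, and let $\Phi(x,y)$ count the $y$-rough integers in $[1,x]$. We use the notation
\[L:=\log y,\qquad u:=\frac{\log x}{\log y},\qquad Q(y):=\prod_{p\le y}\left(1-\frac1p\right).\]
The letter $p$ is reserved for primes, $p_k$ is the $k$th prime, and $\gamma$ is Euler's constant. As usual, $\pi(z)$ counts the primes up to $z$, $\Lambda$ is von Mangoldt's function, and $\theta$, $\psi$ are Chebyshev's functions.

For fixed $y$, the sieve of Eratosthenes gives $\Phi(x,y)\sim Q(y)x$ as $x\to\infty$. For fixed $u>1$, Buchstab \cite{Bu} found instead that $\Phi(x,y)\sim\omega(u)x/\log y$. Here $\omega(v)=0$ for $v<1$, and
\begin{equation}\label{E:omega}
v\omega(v)=1+\int_0^{v-1}\omega(s)\,ds\qquad(v\ge1).
\end{equation}
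This is the integrated form of the familiar conditions $v\omega(v)=1$ on $[1,2]$ and $(v\omega(v))'=\omega(v-1)$ for $v>2$. The only fact about $\omega$ that we shall quote is the classical limit $\omega(v)\to e^{-\gamma}$ as $v\to\infty$ \cite[Corollary III.6.5]{T}.

De Bruijn \cite{Br} covered both regimes with the approximation
\[W(x,y):=\mu_y(u)e^{\gamma}x\log y\prod_{p\le y}\left(1-\frac1p\right),\qquad\text{where}\quad\mu_y(u):=\int_1^u y^{t-u}\omega(t)\,dt.\]
He bounded $\Phi(x,y)-W(x,y)$, for all $x\ge y\ge2$, in terms of the remainder in the Prime Number Theorem. The saddle-point method gives more when $u$ is large \cite[Section III.6.4]{T}, though with unspecified constants. Numerical constants were supplied by Fan \cite{F2}, and Weingartner \cite{W} has recently transferred Fan's bounds to smooth numbers. Our aim is to give a short proof of the following result, which is \cite[Theorem 1.1]{F2} with the constants $4.403611$ and $0.449774$ lowered to $4$ and $0.43$.

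\begin{thm}\label{T:main}
For all $x\ge y\ge2$,
\[|\Phi(x,y)-W(x,y)|<4\,\frac{x}{(\log y)^{3/4}}\exp\left(-\sqrt{\frac{\log y}{6.315}}\right).\]
If the Riemann Hypothesis is true, then for all $x\ge y\ge11$,
\[|\Phi(x,y)-W(x,y)|<0.43\,\frac{x\log y}{\sqrt y}.\]
\end{thm}

The proof also yields the following form of \cite[Corollary 1.2]{F2}.

\begin{cor}\label{C:main}
Both assertions of Theorem \ref{T:main} remain true with $\mu_y(u)x$ in place of $W(x,y)$.
\end{cor}

The only earlier proof of Fan's theorem that we know of is the original one. It follows de Bruijn in iterating Buchstab's identity over the intervals $k\le u<k+1$, and it sums the resulting errors using bounds for $\omega'$ in terms of Dickman's function. For small $y$ it needs the upper bounds for $\Phi(x,y)$ of Fan \cite{F1} and of Fan and Pomerance \cite{FP}. It also needs the lower bound $\Phi(x,y)>0.4x/\log y$ for $7\le y\le x^{2/3}$, whose proof involves a second iteration and a computer check for $x$ up to about $1.3\cdot10^7$.

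We use none of these. Instead we keep $y$ fixed and count the rough numbers with the weight $\log n$. This gives a linear equation for $E(x):=\Phi(x,y)-1-\mu_y(u)x$, from which a bound for $\sup|E(x)|/x$ can be read off (Section \ref{S:explicit}). Letting $x\to\infty$ in that bound gives the required estimate for $Q(y)$. The argument is efficient enough that, for the values of $y$ it leaves out, each of $\Phi(x,y)$ and $W(x,y)$ is already smaller than the permitted error. The crude bounds of Section \ref{S:upper} suffice to show this.

The logarithmic weight goes back to Chebyshev. The idea of using it in place of Buchstab's identity, so that $y$ stays fixed, is due to Hildebrand \cite{H}, who applied it to smooth numbers. For the related integral equations attached to general sets of sieving primes, see Granville and Soundararajan \cite{GS}. The approximant $1+\mu_y(u)x$ appears in \cite{W}, as does the device of letting $x\to\infty$ to express the error in Mertens' formula.

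We close this section by listing all the estimates for primes that will be used. They are taken from three papers on which \cite{F2} also relies. Rosser and Schoenfeld \cite[Theorem 6 and its Corollary, Theorems 18 and 23]{RS} proved that, with an absolute constant $B$,
\begin{align}
\Bigl|\sum_{p\le z}\frac{\log p}{p}-\log z-B\Bigr|&<\frac1{\log z}&&(z\ge32),\label{E:RS6}\\
z-2.06\sqrt z<\theta(z)&<z&&(0<z\le10^8),\label{E:RS18}\\
e^{\gamma}Q(z)\log z&<1&&(2\le z\le10^8).\label{E:RS23}
\end{align}
Put
\[R(z):=(\log z)^{1/4}\exp\left(-\sqrt{\frac{\log z}{6.315}}\right).\]
Mossinghoff and Trudgian \cite[Corollary 1]{MT} showed that
\begin{equation}\label{E:MT}
|\theta(z)-z|\le\tfrac14zR(z),\qquad|\psi(z)-z|\le\tfrac14zR(z)\qquad(z\ge149),
\end{equation}
where we have rounded up their constant $(8/(17\pi))^{1/2}\,6.315^{-1/4}=0.244\ldots$. Finally, Schoenfeld \cite[Theorem 10]{S} showed that the Riemann Hypothesis implies
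\begin{equation}\label{E:Sch}
|\theta(z)-z|\le\frac{\sqrt z\log^2z}{8\pi}\quad(z\ge599),\qquad
|\psi(z)-z|\le\frac{\sqrt z\log^2z}{8\pi}\quad(z\ge73.2).
\end{equation}

\section{Upper Bounds for $\mu_y(u)$ and $\Phi(x,y)$}\label{S:upper}
We begin with two elementary lemmas. The first rests on the formula
\begin{equation}\label{E:mu}
\mu_y(u)x=\frac1L\int_y^x\omega\left(\frac{\log t}{L}\right)dt\qquad(x\ge y),
\end{equation}
which is the definition of $\mu_y(u)$ after a change of variable.

\begin{lem}\label{L:mu}
We have $0\le\omega(v)\le1$ for all $v$, and $0\le\mu_y(u)L\le1$ for $x\ge y\ge2$. If $x\ge y\ge9$, then $\mu_y(u)L\le1-y^{-1/2}$.
\end{lem}
\begin{proof}
On $[1,2]$ we have $\omega(v)=1/v$. Suppose that $0\le\omega\le2/3$ on $[3/2,n]$ for some integer $n\ge2$, as is the case for $n=2$. For $n\le v\le n+1$, equation \eqref{E:omega} then gives
\[0\le v\omega(v)\le1+\frac16+\frac23(v-2)<\frac23v.\]
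Thus $0\le\omega\le2/3$ on $[3/2,\infty)$. With \eqref{E:mu}, this proves the first two assertions.

Now let $y\ge9$ and $x_1:=\min(x,y^{3/2})$. The interval $[y,x_1]$ contributes at most $x_1-y\le(1-y^{-1/2})x_1$ to the integral in \eqref{E:mu}. The interval $[x_1,x]$ contributes at most $\frac23(x-x_1)\le(1-y^{-1/2})(x-x_1)$. Adding these gives the last assertion.
\end{proof}

\begin{lem}\label{L:Phi}
If $k\ge2$, $\pi(y)\ge k+2^{k-2}$ and $x\ge y$, then $\Phi(x,y)\le Q(p_k)x$.
\end{lem}
\begin{proof}
For $t\ge0$, the number of odd positive integers up to $t$ differs from $t/2$ by at most $1/2$. Inclusion-exclusion over the $2^{k-1}$ divisors of $p_2\cdots p_k$ therefore gives $\Phi(x,p_k)\le Q(p_k)x+2^{k-2}$. The primes in $(p_k,y]$ are counted by $\Phi(x,p_k)$ but not by $\Phi(x,y)$, and there are at least $2^{k-2}$ of them.
\end{proof}

For $k=2,3,4,5,6$, the condition on $\pi(y)$ amounts to $y\ge5,11,19,41,79$, respectively.

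\section{An Explicit Form of de Bruijn's Approximation}\label{S:explicit}
In this section $y$ is fixed. Let $\Lambda_y(d):=\Lambda(d)$ if $d$ is $y$-rough and $\Lambda_y(d):=0$ otherwise. For $z\ge y$ put
\[\psi_y(z):=\sum_{d\le z}\Lambda_y(d),\qquad r(z):=\psi_y(z)-(z-y).\]
For $t\ge1$ and $x\ge1$ put
\[w(t):=\frac1L\,\omega\left(\frac{\log t}{L}\right),\qquad V(x):=1+\int_1^xw(t)\,dt,\qquad E(x):=\Phi(x,y)-V(x).\]
Both $w$ and $E$ vanish on $[1,y)$. Moreover, $0\le w\le1/L$ by Lemma \ref{L:mu}, and $V(x)=1+\mu_y(u)x$ for $x\ge y$ by \eqref{E:mu}.

\begin{lem}\label{L:identity}
For $x\ge y$,
\begin{equation}\label{E:identity}
E(x)\log x=\int_1^xE(t)\frac{dt}t+\sum_{d\le x}\Lambda_y(d)E\Bigl(\frac xd\Bigr)+r(x)+\int_1^{x/y}r\Bigl(\frac xt\Bigr)w(t)\,dt.
\end{equation}
\end{lem}
\begin{proof}
Sum the relation $\log n=\sum_{dm=n}\Lambda(d)$ over the $y$-rough $n\le x$. Since $dm$ is $y$-rough exactly when $d$ and $m$ both are, we get
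\begin{equation}\label{E:Cheb}
\Phi(x,y)\log x-\int_1^x\Phi(t,y)\frac{dt}t=\sum_{d\le x}\Lambda_y(d)\Phi\Bigl(\frac xd,y\Bigr).
\end{equation}
We now compute the two sides of \eqref{E:Cheb} with $V$ in place of $\Phi(\cdot,y)$. Equation \eqref{E:omega} says that
\[w(s)\log s=1+\int_1^{s/y}w(t)\frac{dt}t\qquad(s\ge y).\]
Integrating by parts and then changing the order of integration, we find that
\begin{equation}\label{E:left}
V(x)\log x-\int_1^xV(t)\frac{dt}t=\int_y^xw(s)\log s\,ds=x-y+\int_1^{x/y}\Bigl(\frac xt-y\Bigr)w(t)\,dt.
\end{equation}
As $\Lambda_y(d)=0$ for $d\le y$, the definition of $V$ gives
\begin{equation}\label{E:right}
\sum_{d\le x}\Lambda_y(d)V\Bigl(\frac xd\Bigr)=\psi_y(x)+\int_1^{x/y}\psi_y\Bigl(\frac xt\Bigr)w(t)\,dt.
\end{equation}
The right side of \eqref{E:right} minus that of \eqref{E:left} is the sum of the last two terms of \eqref{E:identity}. Hence \eqref{E:identity} follows on substituting $\Phi(\cdot,y)=V+E$ in \eqref{E:Cheb}.
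\end{proof}

Because $E$ vanishes below $y$, only $y<d\le x/y$ matters in \eqref{E:identity}. For $x>y^2$, the sum of $\Lambda_y(d)/d$ over this range falls short of $\log x$ by about $2L$. The next proposition exploits this shortfall.

\begin{prop}\label{P:main}
Let $y\ge100$, and suppose that $\epsilon>0$ satisfies
\begin{equation}\label{E:hyp}
|r(z)|\le\epsilon z\quad\text{for all }z\ge y,\qquad\int_y^\infty\frac{|r(z)|}{z^2}\,dz\le\epsilon L.
\end{equation}
Then for all $x\ge y$,
\begin{equation}\label{E:first}
|\Phi(x,y)-1-\mu_y(u)x|\le\frac{\epsilon x}{L-1}
\end{equation}
and
\begin{equation}\label{E:second}
|W(x,y)-\mu_y(u)x|\le\frac{e^{\gamma}\epsilon x}{L-1}.
\end{equation}
\end{prop}
\begin{proof}
We first note that for $z\ge y$, by \eqref{E:RS6},
\begin{equation}\label{E:Mertens}
\sum_{d\le z}\frac{\Lambda_y(d)}d\le\log\frac zy+\frac2L+\sum_{p>y}\frac{\log p}{p(p-1)}\le\log\frac zy+1,
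\end{equation}
since $2/L<1/2$ and the sum over $p$ is at most $\sum_{n>100}n^{-3/2}<1/5$.

Fix $X\ge y$ and put
\[K:=\sup_{y\le x\le X}\frac{|E(x)|}x<\infty,\qquad\delta:=K(L-1)-\epsilon.\]
Suppose for a contradiction that $\delta>0$, and let $y\le x\le X$. The first and third terms on the right of \eqref{E:identity} are at most $Kx$ and $\epsilon x$ in absolute value. If $x\le y^2$, the other two terms vanish, so
\[\frac{|E(x)|}x\log x\le K+\epsilon=KL-\delta\le K\log x-\delta.\]
If $x>y^2$, then by \eqref{E:Mertens} and \eqref{E:hyp} the second and fourth terms are bounded in absolute value by
\[Kx\sum_{d\le x/y}\frac{\Lambda_y(d)}d\le Kx(\log x-2L+1)\]
and
\[\frac1L\int_y^{x/y}\Bigl|r\Bigl(\frac xt\Bigr)\Bigr|\,dt=\frac xL\int_y^{x/y}\frac{|r(z)|}{z^2}\,dz\le\epsilon x,\]
respectively. Therefore
\[\frac{|E(x)|}x\log x\le K(\log x-2L+2)+2\epsilon=K\log x-2\delta.\]
In both cases $|E(x)|/x\le K-\delta/\log X$, which contradicts the definition of $K$. Thus $K\le\epsilon/(L-1)$. As $X$ is arbitrary, this proves \eqref{E:first}.

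Now divide \eqref{E:first} by $x$ and let $x\to\infty$. We have $\Phi(x,y)/x\to Q(y)$. Since $\omega(v)\to e^{-\gamma}$, formula \eqref{E:mu} shows that $\mu_y(u)\to e^{-\gamma}/L$. Hence
\[\left|Q(y)-\frac{e^{-\gamma}}L\right|\le\frac{\epsilon}{L-1}.\]
For any $x\ge y$, multiplying this by $e^{\gamma}\mu_y(u)Lx$, which lies in $[0,e^{\gamma}x]$ by Lemma \ref{L:mu}, gives \eqref{E:second}.
\end{proof}

\section{Proof of Theorem \ref{T:main} and Corollary \ref{C:main}}\label{S:proof}
Let $x\ge y\ge2$. We prove the two results together by bounding
\[D:=\max\bigl(|\Phi(x,y)-W(x,y)|,\ |\Phi(x,y)-\mu_y(u)x|\bigr).\]
We must show that $D<4xR(y)/L$, and that $D<0.43xL/\sqrt y$ for $y\ge11$ under the Riemann Hypothesis.

For large $y$ we use Proposition \ref{P:main}. Since $1+e^{\gamma}<2.8$, it gives
\begin{equation}\label{E:large}
D\le\left(\frac{2.8\,\epsilon}{L-1}+\frac1y\right)x
\end{equation}
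whenever $y\ge100$ and \eqref{E:hyp} holds. To find an admissible $\epsilon$, observe that $\theta(z)-\theta(y)\le\psi_y(z)\le\psi(z)-\psi(y)$ for $z\ge y$, that is,
\begin{equation}\label{E:sandwich}
(\theta(z)-z)-(\theta(y)-y)\le r(z)\le(\psi(z)-z)-(\psi(y)-y).
\end{equation}
For small $y$ we use \eqref{E:RS23}, which gives $0\le W(x,y)\le\mu_y(u)x$ and hence
\begin{equation}\label{E:small}
D\le\max\bigl(\Phi(x,y),\ \mu_y(u)x\bigr)\qquad(y\le10^8).
\end{equation}

\medskip
\noindent\emph{The unconditional estimate.}
Put $a:=\sqrt{L/6.315}$. Then $R(y)$ is a constant multiple of $a^{1/2}e^{-a}$, so it increases while $a<1/2$ and decreases afterwards.

Let $y\ge e^{10}$, so that $a>5/4$. By \eqref{E:MT} and \eqref{E:sandwich},
\[|r(z)|\le\tfrac14\bigl(zR(z)+yR(y)\bigr)\le\tfrac12R(y)z\qquad(z\ge y).\]
The substitution $\log z=Ls^2$ and the inequality $2s^{3/2}\le s+s^2$ give
\[\int_y^\infty R(z)\frac{dz}z=LR(y)\int_1^\infty2s^{3/2}e^{-a(s-1)}\,ds\le LR(y)\left(\frac2a+\frac3{a^2}+\frac2{a^3}\right)<4.6LR(y).\]
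It follows that
\[\int_y^\infty\frac{|r(z)|}{z^2}\,dz\le\tfrac14(4.6L+1)R(y)<1.2LR(y).\]
So \eqref{E:hyp} holds with $\epsilon=1.2R(y)$. Also $yR(y)/L\ge e^{L/2}/L>10$, and \eqref{E:large} yields
\[D\le\left(2.8\cdot1.2\cdot\frac{10}9+\frac1{10}\right)\frac{xR(y)}L<\frac{4xR(y)}L.\]

Let $2\le y<e^{10}$. Since $R(2)=0.655\ldots$ and $R(e^{10})=0.505\ldots$, we have $R(y)>1/2$. By \eqref{E:small} and Lemma \ref{L:mu}, it is therefore enough to check that $\Phi(x,y)\le2x/L$. This is trivial for $y<5$, where $L<2$. For $5\le y<79$ we have $L<6$, and Lemma \ref{L:Phi} with $k=2$ gives $\Phi(x,y)\le x/3$. For $79\le y<e^{10}$, the same lemma with $k=6$ gives $\Phi(x,y)\le192x/1001<x/5$. This proves the unconditional estimate.

\medskip
\noindent\emph{The conditional estimate.}
Assume the Riemann Hypothesis, and let $y\ge100$, so that $L>4.6$. We claim that
\begin{equation}\label{E:rRH}
|r(z)|\le0.1\sqrt z\log^2z\qquad(z\ge y).
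\end{equation}
Since $1/(4\pi)<0.1$, the upper bound for $r(z)$ follows from \eqref{E:Sch} and \eqref{E:sandwich}, and so does the lower bound if $y\ge599$. If $y<599$, then $\theta(y)<y$ by \eqref{E:RS18}. Applying \eqref{E:RS18} for $z<599$ and \eqref{E:Sch} for $z\ge599$, we obtain
\[r(z)\ge\theta(z)-z\ge-\sqrt z\,\max\left(2.06,\ \frac{\log^2z}{8\pi}\right)\ge-0.1\sqrt z\log^2z,\]
because $\log^2z>21$. This proves \eqref{E:rRH}.

The function $z^{-1/2}\log^2z$ decreases for $z\ge e^4$, and since $L>4.6$,
\[\int_y^\infty\frac{\log^2z}{z^{3/2}}\,dz=\frac{2L^2+8L+16}{\sqrt y}<\frac{L^3}{\sqrt y}.\]
So \eqref{E:hyp} holds with $\epsilon=0.1L^2/\sqrt y$. As $L\sqrt y>46$, inequality \eqref{E:large} yields
\[D\le\left(0.28\cdot\frac{4.6}{3.6}+\frac1{46}\right)\frac{xL}{\sqrt y}<0.38\,\frac{xL}{\sqrt y}.\]

Finally, let $11\le y<100$. By \eqref{E:small}, it is enough to show that both $\mu_y(u)$ and $\Phi(x,y)/x$ are less than $0.43L/\sqrt y$. For $\mu_y(u)$, Lemma \ref{L:mu} reduces this, with $s=\sqrt y$, to
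\[s-1<1.72\log^2s\qquad(\sqrt{11}\le s\le10).\]
The right side is concave for $s\ge e$, so only the endpoints need checking. There the inequality reads $2.31\ldots<2.47\ldots$ and $9<9.11\ldots$. For $\Phi(x,y)/x$ we apply Lemma \ref{L:Phi} as in the following table, noting that $L/\sqrt y$ decreases for $y\ge e^2$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
range of $y$ & $k$ & $Q(p_k)$ & $0.43L/\sqrt y$ at the right endpoint\\
\hline
$[11,19)$ & $3$ & $4/15=0.266\ldots$ & $0.290\ldots$\\
$[19,41)$ & $4$ & $8/35=0.228\ldots$ & $0.249\ldots$\\
$[41,79)$ & $5$ & $16/77=0.207\ldots$ & $0.211\ldots$\\
$[79,100)$ & $6$ & $192/1001=0.191\ldots$ & $0.198\ldots$\\
\hline
\end{tabular}
\end{center}

\noindent In each row the third entry is smaller than the fourth. Theorem \ref{T:main} and Corollary \ref{C:main} are proved.\qed

\begin{rmk}
Proposition \ref{P:main} is not tied to a particular form of the Prime Number Theorem. Suppose that $|\theta(z)-z|$ and $|\psi(z)-z|$ are at most $zf(z)$ for all $z\ge y$, where $y\ge100$, and $f$ is positive and decreasing with $f(z)/z$ integrable on $[y,\infty)$. By \eqref{E:sandwich}, inequality \eqref{E:large} then holds with
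\[\epsilon=\max\left(2f(y),\ \frac{f(y)}L+\frac1L\int_y^\infty f(z)\frac{dz}z\right).\]
Sharper bounds for Chebyshev's functions can thus be carried over to $\Phi(x,y)$ by estimating one integral.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Bu} A.~A. Buchstab, \emph{Asymptotic estimates of a general number-theoretic function} (Russian), Mat. Sb. \textbf{44} (1937), 1239--1246.

\bibitem{Br} N.~G. de Bruijn, \emph{On the number of uncancelled elements in the sieve of Eratosthenes}, Nederl. Akad. Wetensch., Proc. \textbf{53} (1950), 803--812.

\bibitem{F1} K.~(S.) Fan, \emph{An inequality for the distribution of numbers free of small prime factors}, Integers \textbf{22} (2022), Paper A26, 12 pp.

\bibitem{F2} K.~(S.) Fan, \emph{Numerically explicit estimates for the distribution of rough numbers}, arXiv:2306.03347 (2023).

\bibitem{FP} K.~(S.) Fan and C.~Pomerance, \emph{An inequality related to the sieve of Eratosthenes}, J. Number Theory \textbf{254} (2024), 169--183.

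\bibitem{GS} A.~Granville and K.~Soundararajan, \emph{The number of unsieved integers up to $x$}, Acta Arith. \textbf{115} (2004), 305--328.

\bibitem{H} A.~Hildebrand, \emph{On the number of positive integers $\le x$ and free of prime factors $>y$}, J. Number Theory \textbf{22} (1986), 289--307.

\bibitem{MT} M.~J. Mossinghoff and T.~S. Trudgian, \emph{Nonnegative trigonometric polynomials and a zero-free region for the Riemann zeta-function}, J. Number Theory \textbf{157} (2015), 329--349.

\bibitem{RS} J.~B. Rosser and L.~Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

\bibitem{S} L.~Schoenfeld, \emph{Sharper bounds for the Chebyshev functions $\theta(x)$ and $\psi(x)$. II}, Math. Comp. \textbf{30} (1976), 337--360.

\bibitem{T} G.~Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Grad. Stud. Math., vol.~163, Amer. Math. Soc., Providence, RI, 2015.

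\bibitem{W} A.~Weingartner, \emph{A link between error terms when counting smooth and rough numbers}, arXiv:2604.22058 (2026).

\end{thebibliography}
\end{document}
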